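\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\diag}{diag}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\yy}{{\bf y}}
\newcommand{\ee}{{\bf e}_1}
\newcommand{\DD}{\mathcal D}
\newcommand{\GG}{\mathcal G}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Stable manifolds and Fatou coordinates along formal curves]{Stable manifolds and Fatou coordinates of holomorphic germs along formal curves}
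\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let $F:(\C^n,0)\to(\C^n,0)$ be a holomorphic germ, not necessarily invertible, with a formal invariant curve $\G$ of multiplier $\la$. If $0<|\la|<1$, or if $\la$ is a root of unity and $F|_\G$ is not periodic, we prove that finitely many stable manifolds capture the orbits asymptotic to $\G$. In the second case we construct Fatou coordinates: for an automorphism, each global stable manifold is a copy of some $\C^d$ on which an iterate of $F$ is a translation. For $n\ge3$, finiteness fails for $\la=0$ and in every remaining case with $|\la|=1$. For $n=2$ we construct orbits asymptotic to irrationally neutral curves, which answers a question of L\'opez-Hernanz, Raissy, Rib\'on and Sanz S\'anchez.
\end{abstract}
\maketitle

\section{Introduction}

In this paper, we strengthen the main theorem of L\'opez-Hernanz, Rib\'on, Sanz S\'anchez and Vivas \cite{LRSV}, whose two-dimensional case was obtained in \cite{LRRS}. That theorem concerns a germ of biholomorphism and a formal invariant curve on which it is attracting, or rationally neutral and not periodic. It says that finitely many stable manifolds account for all the orbits asymptotic to the curve. We remove the hypothesis of invertibility, we determine the dynamics inside the stable manifolds, and we show that for $n\ge3$ the resulting range of multipliers cannot be enlarged.

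We begin with the definitions. Let $F:(\C^n,0)\to(\C^n,0)$ be a holomorphic germ, and let $n_*$ be the algebraic multiplicity of $0$ as an eigenvalue of $D_0F$. An irreducible formal curve $\G$, with irreducible parametrization $\g(s)$, is {\em invariant} if $F\circ\g=\g\circ\theta$ for some $\theta\in s\C[[s]]$. We write $F|_\G=\theta$ and call $\la=\theta'(0)$ the {\em multiplier}. An orbit that tends to $0$ without reaching it is {\em asymptotic} to $\G$ if, after any finite sequence of point blow-ups, it tends to the point of the strict transform of $\G$.

A {\em stable manifold} in a neighborhood $V$ of $0$ is a non-empty locally closed complex submanifold $S\subset V$ such that $F(S)\subset S$ and all orbits in $S$ tend to $0$. A {\em base} for $(F,\G)$ is a family of pairwise disjoint stable manifolds, made of orbits asymptotic to $\G$, whose union eventually contains every such orbit. The {\em attracting directions} of a series $s+cs^{q+1}+\cdots$, $c\neq0$, are the $q$ half-lines on which $cs^q<0$.

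\begin{Theorem}\label{th:main}
Let $F:(\C^n,0)\to(\C^n,0)$ be a holomorphic germ, let $\G$ be a formal invariant curve with multiplier $\la\ne0$, and let $V$ be a small neighborhood of $0$.
\begin{enumerate}[(i)]
\item If $|\la|>1$, no orbit is asymptotic to $\G$.
\item If $|\la|<1$, there is a base in $V$ formed by one connected manifold, of dimension $1+n_*$.
\item If $\la$ is a root of unity of order $l$, then either $\G$ is contained in the set of fixed points of $F^l$, or $F^l|_\G=s+cs^{q+1}+\cdots$ with $c\ne0$. In the second case there are pairwise disjoint connected submanifolds $S_\ell\subset V$, one for each attracting direction $\ell$, with
$$F(S_\ell)\subset S_{\la\ell},\qquad \dim S_\ell=\dim S_{\la\ell}\ge 1+n_*,$$
such that the $q/l$ sets $\bigcup_jS_{\la^j\ell}$ form a base.
\end{enumerate}
\end{Theorem}

For $n_*=0$ this contains \cite[Theorem 1]{LRSV}. The dimension of $S_\ell$ is given by formula \eqref{eq:dim} below. The next result describes the dynamics on $S_\ell$, and it goes beyond \cite{LRSV} for biholomorphisms as well. Put $\ee=(1,0,\dots,0)$.

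\begin{Theorem}\label{th:fatou}
Let $S=S_\ell$ be one of the manifolds of Theorem~\ref{th:main}(iii) and let $d=\dim S-n_*$. There is a holomorphic map $\Psi:S\to\C^d$ such that
$$\Psi\circ F^l=\Psi+\ee,\qquad\bigcup_{k\ge0}\bigl(\Psi(S)-k\ee\bigr)=\C^d,$$
and such that $\Psi(p)=\Psi(p')$ if and only if $F^k(p)-F^k(p')=O(\varepsilon^k)$ for every $\varepsilon>0$. If $F$ is a biholomorphism, $\Psi$ is injective.
\end{Theorem}

As in \cite{LS}, a {\em parabolic curve asymptotic to $\G$} is an injective holomorphic map from a simply connected plane domain with $0$ in its boundary, whose image is invariant and attracted to the origin, and whose asymptotic expansion at $0$ parametrizes $\G$.

\begin{Corollary}\label{cor:main}
In the situation of Theorem~\ref{th:fatou}, let $F$ be a biholomorphism.
\begin{enumerate}[(a)]
\item Every orbit of $F^l$ asymptotic to $\G$ is eventually contained in a parabolic curve of $F^l$ asymptotic to $\G$. In particular, such curves exist in every attracting direction.
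\item If $F$ is the germ of an automorphism of a complex manifold, then the set of points whose orbit is asymptotic to $\G$ is a disjoint union of $q$ injectively immersed spaces $\C^{\dim S_\ell}$, and $F^l$ acts on each of them as a translation.
\end{enumerate}
\end{Corollary}

Fatou coordinates were constructed by Ueda \cite{Ued} for semi-attractive biholomorphisms of the plane (see also Hakim \cite{Hak}), and by Hakim (see \cite{AR}) and Vivas \cite{Viv} for certain basins of maps tangent to the identity; \cite{Lop} is a recent survey. In Theorem~\ref{th:fatou} the dimension is arbitrary, and exponential and subexponential rates of contraction may coexist. For $F$ tangent to the identity, L\'opez-Hernanz and Sanz S\'anchez \cite{LS} obtained a parabolic curve asymptotic to $\G$ under an extra hypothesis, which holds for $F$ or $F^{-1}$ when $n=2$. Part (a) removes that hypothesis in all dimensions.

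One would like a statement with no condition on $F|_\G$: that the asymptotic orbits, if there are any, always admit a finite base. This is false for each multiplier that Theorem~\ref{th:main} leaves out.

\begin{Theorem}\label{th:sharp}
Let $n\ge3$, and let $\la=0$ or $|\la|=1$. There is a holomorphic germ $F$ with a smooth invariant curve $\G$ of multiplier $\la$ such that some orbits are asymptotic to $\G$, but there is no finite or countable base in any small neighborhood of $0$. If $|\la|=1$, then $F$ is a biholomorphism and $F|_\G=\la s$.
\end{Theorem}

Let $\la$ be {\em irrationally neutral}, that is, of modulus one and not a root of unity. For $n=1$ no non-trivial orbit tends to $0$, by a theorem of P\'erez-Marco \cite{Per}. For $n=2$, the existence of asymptotic orbits is left open in the introduction of \cite{LRRS}. Lisboa and Rib\'on \cite{LR} used Cremer multipliers to build examples with no converging orbits. Cremer multipliers also allow the opposite behavior.

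\begin{Theorem}\label{th:plane}
For an irrationally neutral $\la$, the following are equivalent:
\begin{enumerate}[(a)]
\item $\la$ satisfies Cremer's condition $\liminf_{q\to\infty}|\la^q-1|^{1/q}=0$.
\item Some $F\in\Diff(\C^2,0)$ with an isolated fixed point, with eigenvalues $\la$ and $1$, and with $F(x,0)=(\la x,0)$, has an orbit asymptotic to $\{y=0\}$.
\end{enumerate}
When they hold, $F$ can be chosen so that no stable manifold with finitely many connected components consists of orbits asymptotic to $\{y=0\}$.
\end{Theorem}

We do not know whether, without the restrictions on $F$ in (b), every irrationally neutral multiplier occurs for $n=2$.

\strut

The paper is organized as follows. Section~\ref{sec:blow} reduces to a non-singular curve and Section~\ref{sec:hyp} treats the hyperbolic case. For roots of unity, we take from \cite{LS,LRSV} the idea of using Turrittin's theorem. A non-invertible germ has no infinitesimal generator, so in Section~\ref{sec:red} we apply that theorem only to the differential of $F^l$ along $\G$. In Section~\ref{sec:stable} we obtain the stable manifolds by the Lyapunov--Perron method. In Section~\ref{sec:fatou} we classify pairs of orbits by the rate at which they approach each other, in the manner of Levinson \cite{Lev}. Each rate leads to an additive Cousin problem, whose solution gives a group of Fatou coordinates; this extends the fibration argument of \cite{Ued}. Theorems~\ref{th:sharp} and \ref{th:plane} are proved in Section~\ref{sec:other}.

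\section{Invariant curves and blow-ups}\label{sec:blow}

\begin{lemma}\label{lem:blow}
Assume $\la\ne0$. After finitely many blow-ups at the points infinitely near $0$ on $\G$, the germ $F$ lifts to a holomorphic germ with the same restriction and the same $n_*$, and there are coordinates $(x,\yy)\in\C\times\C^{n-1}$ in which the exceptional divisor is $\{x=0\}$, the quotient $(x\circ F)/x$ is a unit, and the curve is $\g(x)=(x,\hat h(x))$. Each further blow-up keeps the eigenvalue $\la$ and divides the other ones by $\la$.
\end{lemma}
\begin{proof}
Take linear coordinates with $\g(s)=(s^\nu+\cdots,O(s^{\nu+1}))$ and write $F=(f,{\bf g})$. The terms of order $\nu$ in $F\circ\g=\g\circ\theta$ give $D_0F\,\ee=\la^\nu\ee$. Hence $f(x,x\yy)/x$ is a unit and ${\bf g}(x,x\yy)/x$ vanishes at $0$. So the lift
$$\tilde F(x,\yy)=\bigl(f(x,x\yy),\,{\bf g}(x,x\yy)/f(x,x\yy)\bigr)$$
is holomorphic and fixes $0$, and the strict transform satisfies $\tilde F\circ\tilde\g=\tilde\g\circ\theta$. The linear part of $\tilde F$ is block triangular. Its eigenvalues are $\la^\nu$ and the remaining eigenvalues of $D_0F$ divided by $\la^\nu$. Now iterate and use resolution of singularities of curves.
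\end{proof}

Blow-ups preserve asymptoticity and are isomorphisms off the divisor, and the manifolds that we construct avoid the divisor. Until the end of Section~\ref{sec:fatou} we therefore work in the coordinates of Lemma~\ref{lem:blow}. Let $J_N$ denote the $N$-jet. An orbit $(x_k,\yy_k)\to0$ with $x_k\ne0$ is asymptotic to $\G$ if and only if
\begin{equation}\label{eq:asym}
\yy_k=J_N\hat h(x_k)+O(x_k^{N+1})\quad\text{for all }N
\end{equation}
(see \cite[Section 2]{LRSV}). In that case, invariance gives
\begin{equation}\label{eq:xk}
x_{k+1}=J_N\theta(x_k)+O(x_k^{N+1})\quad\text{for all }N.
\end{equation}

\section{Hyperbolic case}\label{sec:hyp}

By \eqref{eq:xk}, $x_{k+1}/x_k\to\la$ along any asymptotic orbit. This proves Theorem~\ref{th:main}(i).

\begin{proof}[Proof of Theorem~\ref{th:main}(ii)]
After more blow-ups, the eigenvalues are $\la$, the eigenvalue $0$ with multiplicity $n_*$, and numbers of modulus greater than $1$. The Stable Manifold Theorem does not require invertibility (see \cite{Aba}). It gives a small embedded complex ball $W$ through $0$, of dimension $1+n_*$, which is invariant, is attracted to $0$, and eventually contains every orbit tending to $0$.

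Let $v$ be a submersion defining $W$. Then $v\circ F=Uv$, where $U$ is a holomorphic matrix and the eigenvalues of $U(0)$ have modulus greater than $1$. If $v\circ\g=x^jb+\cdots$ with $b\ne0$, invariance gives $U(0)b=\la^jb$, which is impossible. So $\G\subset W$, and we may replace $(\C^n,0)$ by $W$, keeping the coordinate $x$.

The set $W\setminus\{x=0\}$ is connected and invariant. It remains to check \eqref{eq:asym} for its orbits. The sequence $\eta_k=\yy_k-J_N\hat h(x_k)$ satisfies $\eta_{k+1}=(L+o(1))\eta_k+O(x_k^{N+1})$, where $L$ is the nilpotent map induced by $D_0F$ modulo the tangent line of $\G$. Choose a norm with $\|L\|<|\la|^{N+1}/4$. Since $x_{k+1}/x_k\to\la$, the numbers $\rho_k=\|\eta_k\|/|x_k|^{N+1}$ satisfy $\rho_{k+1}\le\rho_k/2+O(1)$ for large $k$. Hence they are bounded.
\end{proof}

\begin{remark}
If $n_*=0$ then $\G=W$ converges, as in \cite[Proposition 2]{LRSV}. Otherwise $\G$ may diverge: the map $(\la x,x+xy)$ preserves the curve $y=\sum_{j\ge1}\la^{-j(j+1)/2}x^j$.
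\end{remark}

\section{Reduction of the differential along the curve}\label{sec:red}

Let $\la$ be a root of unity of order $l$. Put $G=F^l$ and $\Theta=G|_\G$. If $\Theta$ is the identity, then $G\circ\g=\g$, which is the first alternative of Theorem~\ref{th:main}(iii). Otherwise, after a polynomial change of $x$,
$$\Theta(x)=x-x^{q+1}/q+O(x^{2q+1}).$$
The attracting directions are $\ell=\xi\R^+$ with $\xi^q=1$, and $\la^q=1$ because $\theta$ commutes with $\Theta$. Solving order by order, we find a formal Fatou coordinate
$$\hat z(x)=x^{-q}+\beta\log x+\sum_{j\ge1}z_jx^j,\qquad\hat z\circ\Theta=\hat z+1.$$
The Laurent series $\hat z\circ\theta-\hat z$ is invariant by $\Theta$, and hence constant.

\subsection{Formal reduction}
We use Turrittin's theorem in the following form.

\begin{theorem}[\cite{Tur}, {\cite[Section 19]{Was}}]\label{th:tur}
A linear system $x^{q+1}Y'=M(x)Y$ with coefficients in $\C[[x]]$ has a formal fundamental matrix $\hat P(x)E(x)$, with $E(x)=e^{\Lambda(x)}x^C$. Here, for some $r\ge1$, $\hat P$ is invertible over $\C((x^{1/r}))$, the matrix $\Lambda$ is diagonal and its entries are linear combinations of $x^{-j/r}$, $1\le j\le qr$, and $C$ is constant and commutes with $\Lambda$.
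\end{theorem}

For such an $E$, the matrix $E(\Theta(x))E(x)^{-1}=e^{\Lambda\circ\Theta-\Lambda}(\Theta/x)^C$ is a power series in $x^{1/r}$.

\begin{proposition}\label{pro:formal}
Let $A(x)=DG(\g(x))$. There are $r\ge1$ and $\hat P\in\mathrm{GL}_n(\C((x^{1/r})))$ such that
$$\hat P(\Theta(x))^{-1}A(x)\hat P(x)=\diag\bigl(\hat B_*(x),\,E(\Theta(x))E(x)^{-1}\bigr),$$
where $E$ is as in Theorem~\ref{th:tur}, $\hat B_*$ is a power series of size $n_*$, and $\hat B_*(0)$ is nilpotent.
\end{proposition}
\begin{proof}
Split $A(0)$ into blocks according to its eigenvalues. Since $\Theta'(0)=1$, the transformation $\hat P=I+x^kZ$ adds $A(0)Z-ZA(0)$ to the coefficient of $x^k$ in $A$ and leaves the lower coefficients unchanged. So the off-diagonal blocks can be removed order by order. The block of the eigenvalue $0$ is $\hat B_*$.

Consider another block, still denoted by $A$, with eigenvalue $\mu\ne0$. The formal diffeomorphism $(x,y)\mapsto(\Theta(x),\mu^{-1}A(x)y)$ is unipotent. Hence it is the time-one map of a unique formal vector field with nilpotent linear part \cite[Theorem 3.17]{IY}. By uniqueness, this field is invariant by the homotheties of $y$. Adding $(\log\mu)y\partial_y$ to it, we see that $(\Theta(x),A(x)y)$ is the time-one map of a field $\alpha(x)\partial_x+M(x)y\partial_y$, where $\alpha$ has order $q+1$.

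The flow $(\Theta_\tau(x),A_\tau(x)y)$ of this field satisfies $\partial_\tau A_\tau=M(\Theta_\tau)A_\tau$ and $A_0=I$. Let $\hat PE$ be a fundamental matrix of $\alpha Y'=MY$ given by Theorem~\ref{th:tur}. Then $\hat P(\Theta_\tau)E(\Theta_\tau)E^{-1}\hat P^{-1}$ is a Laurent series in $x^{1/r}$, with coefficients entire in $\tau$, that solves the same initial value problem. The problem determines the coefficients recursively, so this series is $A_\tau$. Put $\tau=1$.
\end{proof}

\subsection{Sectorial reduction}
Fix an attracting direction $\ell=\xi\R^+$, a small sector of opening $\pi/q$ bisected by $\ell$, and a determination of $\log x$ on it. By the Borel--Ritt theorem there are holomorphic $z,h,P,B_*$ on the sector with asymptotic expansions $\hat z,\hat h,\hat P,\hat B_*$. The function $z$ is univalent near the vertex of a narrower sector. For $T$ large, its inverse $s(\zeta)$ is defined on
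$$\DD=\{\zeta\in\C:\Real\zeta>T,\ |\Imag\zeta|<\log\Real\zeta\}.$$
Note that $\DD+1\subset\DD$, and that any bounded set has a translate by an integer in $\DD$. We always write $t=\Real\zeta$ and $t_k=t+k$. On $\DD$,
\begin{equation}\label{eq:s}
s(\zeta)=\xi t^{-1/q}\bigl(1+O(t^{-1}\log t)\bigr).
\end{equation}
A function on $\DD$ is {\em flat} if it is $O(t^{-N})$ for all $N$, and a sequence is flat if it is $O(k^{-N})$ for all $N$. We abbreviate $P(s(\zeta))$ to $P(\zeta)$, and similarly for $B_*$ and $E$. Put
$$c(\zeta)=c_\ell(\zeta)=\bigl(s(\zeta),h(s(\zeta))\bigr),\qquad B(\zeta)=\diag\bigl(B_*(\zeta),E(\zeta+1)E(\zeta)^{-1}\bigr).$$
As a function of $x=s(\zeta)$, the point $s(\zeta+1)$ has asymptotic expansion $\Theta(x)$. So the formal identities above show that, for some constant $\tau$, the following are flat:
\begin{equation}\label{eq:flat}
\begin{gathered}
G(c(\zeta))-c(\zeta+1),\qquad F(c_\ell(\zeta))-c_{\la\ell}(\zeta+\tau),\\
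P(\zeta+1)^{-1}DG(c(\zeta))P(\zeta)-B(\zeta).
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:shadow}
An orbit $(p_k)$ of $G$ is asymptotic to $\G$ if and only if $p_k-c_\ell(\zeta+k)$ is flat for some attracting direction $\ell$ and some $\zeta\in\C$.
\end{lemma}
\begin{proof}
The condition implies \eqref{eq:asym}, by \eqref{eq:s}. Conversely, \eqref{eq:xk} applied to $G$ gives $x_{k+1}^{-q}=x_k^{-q}+1+o(1)$ and $x_{k+1}/x_k\to1$. So $k^{1/q}x_k$ tends to a $q$-th root of unity, which defines $\ell$. By \eqref{eq:xk} again, $z(x_{k+1})-z(x_k)-1$ is flat. Hence $z(x_k)-k-\zeta$ is flat for some $\zeta$. Finally, $\yy_k-h(x_k)$ is flat by \eqref{eq:asym}.
\end{proof}

Let $\mathcal R$ be the real vector space spanned by the functions $t^{j/(qr)}$, $1\le j\le qr$. It is totally ordered by putting $R\prec R'$ when $R'-R\to+\infty$. In that case $t^Ne^{R-R'}$ eventually decreases to $0$, for every $N$. The {\em rate} of a diagonal entry $\Lambda_j$ of $\Lambda$ is $-\Real\Lambda_j(\xi t^{-1/q})\in\mathcal R$.

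Group the entries with equal rates. Since $C$ commutes with $\Lambda$, this splits $E$ into blocks $E_\nu$, with sizes $n_\nu$ and distinct rates $R_\nu$. We number them so that the positive rates are
$$0\prec R_1\prec\dots\prec R_m\qquad(m\ge0),$$
and we put $R_0=0$. By \eqref{eq:s}, $\Lambda(s(\zeta))=\Lambda(\xi t^{-1/q})+O(\log t)$. Thus, for $a\ge1$ and $T$ large enough,
\begin{equation}\label{eq:E}
\|E_\nu(\zeta)^{\pm1}\|\le t^ae^{\mp R_\nu(t)},\qquad\|P(\zeta)^{\pm1}\|\le t^a.
\end{equation}
A sequence $p_k=c(\zeta+k)+P(\zeta+k)w_k$ is an orbit of $G$ if and only if
\begin{equation}\label{eq:w}
w_{k+1}=B(\zeta+k)w_k+H(\zeta+k,w_k),
\end{equation}
where $H(\zeta,w)=P(\zeta+1)^{-1}\bigl[G(c(\zeta)+P(\zeta)w)-c(\zeta+1)\bigr]-B(\zeta)w$. By \eqref{eq:flat}, and after increasing $a$ and $T$,
\begin{equation}\label{eq:H}
H(\zeta,0)\text{ and }D_wH(\zeta,0)\text{ are flat},\qquad\|D^2_wH\|\le t^a\ \text{ for }\|w\|\le t^{-a}.
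\end{equation}
From now on $a$ is fixed.

\section{Construction of the stable manifolds}\label{sec:stable}

\subsection*{Solutions with prescribed decay}
A {\em weight} is a function $\omega(t)=t^{-N}e^{-R(t)}$ with $R\in\mathcal R$ and $|N|>a$. The block $\nu$ is {\em fast} for $\omega$ if $R_\nu\succ R$, or if $R_\nu=R$ and $N<0$. The block $*$ is always fast, and the other blocks are {\em slow}. Let $\Pi$ be the projection onto the fast blocks. Given $\zeta\in\DD$, put $B_k=B(\zeta+k)$, $\|v\|_\omega=\sup_{k\ge0}\|v_k\|/\omega(t_k)$ and
$$\GG(k,j)=\begin{cases}B_{k-1}\cdots B_j\,\Pi,&k\ge j,\\ -(B_{j-1}\cdots B_k)^{-1}(I-\Pi),&k<j,\end{cases}$$
where the inverse is taken on the slow blocks.

\begin{lemma}\label{lem:linear}
There is $C_\omega$, independent of $\zeta$, with $\|\GG(k,j)\|\le C_\omega t_j^{2a}\omega(t_k)/\omega(t_j)$. If $\sum_jt_j^{2a}\|r_j\|/\omega(t_j)<\infty$, then the solutions of $v_{k+1}=B_kv_k+r_k$ with $\|v\|_\omega<\infty$ are exactly the sequences
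\begin{equation}\label{eq:green}
v_k=\GG(k,0)u+\sum_{j\ge0}\GG(k,j+1)r_j,\qquad u\in\Pi\C^n,
\end{equation}
and $u=\Pi v_0$.
\end{lemma}
\begin{proof}
Put $\chi(t)=t^{a+N}e^{R(t)-R_\nu(t)}$. By \eqref{eq:E},
$$\|E_\nu(\zeta+k)E_\nu(\zeta+j)^{-1}\|\le t_j^{2a}\,\frac{\omega(t_k)}{\omega(t_j)}\,\frac{\chi(t_k)}{\chi(t_j)}.$$
The function $\chi$ is eventually decreasing if $\nu$ is fast, and eventually increasing if $\nu$ is slow. This gives the bound on these blocks. The matrix $B_*(\zeta)$ tends to a nilpotent one, so a product of $k-j$ consecutive values is $O(\varepsilon^{k-j})$ for every $\varepsilon>0$. This gives the bound on the block $*$, because $(\log\omega)'$ is bounded.

Thus \eqref{eq:green} has finite norm, and substitution shows that it is a solution with $\Pi v_0=u$. Two such solutions differ by a solution of the homogeneous equation lying in the slow blocks. By \eqref{eq:E} and $|N|>a$, this has infinite norm unless it is zero.
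\end{proof}

\begin{lemma}\label{lem:perron}
Let $\omega$ be a weight and let $t$ be larger than a constant depending on $\omega$. Let $H_k$ be holomorphic on $\{\|v\|<\omega(t_k)\}$, with
$$\|H_k(0)\|\le t_k^{-2a-3}\omega(t_k),\qquad\|DH_k\|\le t_k^{-2a-3}.$$
Consider the solutions of $v_{k+1}=B_kv_k+H_k(v_k)$ with $\|v\|_\omega<1$.
\begin{enumerate}[(i)]
\item A solution is determined by $u=\Pi v_0$. It exists if $\|u\|\le t^{-2a-1}\omega(t)$.
\item If $\zeta$, $u$ and $H_k$ depend holomorphically on parameters, then existence is an open condition and the solution is holomorphic.
\item If $N>a$ and $e^{R(t_k)}H_k(0)$ is flat, then $e^{R(t_k)}v_k$ is flat. This is locally uniform in the parameters if the hypothesis is.
\end{enumerate}
\end{lemma}
\begin{proof}
The solutions are the fixed points of the map obtained by putting $r_j=H_j(v_j)$ in \eqref{eq:green}. On the unit ball, this map has Lipschitz constant $O(t^{-2})$. Its value at $0$ has norm $O(t^{2a}\|u\|/\omega(t))+O(t^{-2})$. The contraction principle with parameters gives (i) and (ii); note that the norms attached to nearby $\zeta$ are equivalent, with constants close to $1$.

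For (iii), suppose $v_k=O(t_k^{-N'}e^{-R(t_k)})$ with $N'\ge N$. Then $H_k(v_k)=O(t_k^{-N'-2a-3}e^{-R(t_k)})$. The weight $t^{-N'-1}e^{-R}$ has the same kernel $\GG$, so \eqref{eq:green} gives the estimate for $N'+1$. We conclude by induction.
\end{proof}

\subsection*{Manifolds of asymptotic orbits}
Fix $N=3a+4$ and $\omega=t^{-N}$. The fast blocks are $*,1,\dots,m$. By \eqref{eq:H}, if $T$ is large then Lemma~\ref{lem:perron} applies to \eqref{eq:w} for all $\zeta\in\DD$. Let $\mathcal U\subset\DD\times\Pi\C^n$ be the open set of pairs $(\zeta,u)$ for which the solution $w(\zeta,u)$ exists. It contains the connected set $\mathcal U^0=\{\|u\|<t^{-N-2a-1}\}$. Define
$$\Phi(\zeta,u)=c(\zeta)+P(\zeta)w_0(\zeta,u),\qquad M_\ell=\Phi(\mathcal U),\qquad M^0_\ell=\Phi(\mathcal U^0).$$

\begin{definition}
A compact set $K$, whose orbits stay near $0$, is {\em $\ell$-uniform} if there is a bounded function $\psi:K\to\C$ such that $G^k(p)-c_\ell(\psi(p)+k)$ is flat, uniformly for $p\in K$.
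\end{definition}

Regard $z$ as a function on $\C^n$ through the coordinate $x$. Then $\psi$ is the uniform limit of $z\circ G^k-k$, so it is unique and continuous.

\begin{lemma}\label{lem:M}
\begin{enumerate}[(a)]
\item $\Phi$ is an embedding, and the compact subsets of $M_\ell$ are $\ell$-uniform.
\item If $K$ is $\ell$-uniform, then $K\cap M_\ell$ is open in $K$, and $G^k(K)\subset M_\ell^0$ for large $k$.
\item If $K$ is $\ell$-uniform, then $F(K)$ is $\la\ell$-uniform.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We have $\|G^k\Phi(\zeta,u)-c(\zeta+k)\|\le t_k^{a-N}$, and $z'=O(t_k^2)$ near $s(\zeta+k)$. So $z\circ G^k\circ\Phi-k\to\zeta$ uniformly on $\mathcal U$. It follows that $\zeta$ is a continuous function of $p=\Phi(\zeta,u)$ and, differentiating, that $d\zeta$ vanishes on $\ker D\Phi$. The same two facts then hold for $u=\Pi P(\zeta)^{-1}(p-c(\zeta))$. So $\Phi$ is an embedding. Uniformity is Lemma~\ref{lem:perron}(iii).

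(b) For $p\in K$ put $\zeta=\psi(p)$ and $w_k(p)=P(\zeta+k)^{-1}(G^k(p)-c(\zeta+k))$. This sequence is uniformly flat, which gives the second assertion. Moreover, $p\in M_\ell$ if and only if $\zeta\in\DD$ and $\|w_k(p)\|<t_k^{-N}$ for all $k$. All but finitely many of these conditions hold on the whole of $K$, and the others are open.

(c) This follows from \eqref{eq:flat}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(iii)]
The manifolds $M_\ell$ lie over disjoint sectors. Let $M$ be their union and put
$$M^*=\{p\in M:F^k(p)\in M\cap V\text{ for all }k\ge0\}.$$
This set is invariant. By Lemma~\ref{lem:M}(b) and (c), any $\ell$-uniform set $K$ satisfies $F^k(K)\subset M^*$ for large $k$, and each condition $F^k(p)\in M\cap V$ is open on $K$. Taking for $K$ a compact neighborhood in $M$, we see that $M^*$ is open in $M$.

Choose $p\in M_\ell^0$ with $G(p)\in M^0_\ell$, and join these two points by a path in $M^0_\ell$. The images of the path by $G^k$, for all large $k$, form a connected subset of $M^*$. Let $S_\ell$ be the component of $M^*$ containing it. If $K$ is $\ell$-uniform, some $G^j(K)$ lies in a connected compact subset of $M_\ell^0$ that contains $p$. Therefore
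\begin{equation}\label{eq:absorb}
G^k(K)\subset S_\ell\quad\text{for all large }k.
\end{equation}
The connected set $F(S_\ell)\subset M^*$ contains $G^k(F(p))$ for large $k$, so it is contained in $S_{\la\ell}$. An orbit of $F$ is the union of $l$ orbits of $G$. Hence Lemma~\ref{lem:shadow} and \eqref{eq:absorb} show that we have a base. By construction,
\begin{equation}\label{eq:dim}
\dim S_\ell=1+n_*+n_1+\dots+n_m.
\end{equation}

Finally, take $p\in S_\ell$. The analytic set $F^{-1}(M_{\la\ell})$ has dimension at least $\dim S_{\la\ell}$ at $p$. Let $K$ be a small compact neighborhood of $p$ in it. By Lemma~\ref{lem:M}(a) and (c), $G(K)=F^{l-1}(F(K))$ is $\ell$-uniform, and hence so is $K$. By (b), $K$ is contained in $M_\ell$ near $p$. So $\dim S_\ell\ge\dim S_{\la\ell}$, and going around the cycle gives equality.
\end{proof}

\section{Fatou coordinates}\label{sec:fatou}

Fix $S=S_\ell$. Let $\Omega$ be the set of germs at $k=+\infty$ of sequences $p=(p_k)$ in $S$ with $p_{k+1}=G(p_k)$. The shift, also denoted by $G$, is a bijection of $\Omega$. Let $\iota:S\to\Omega$ send a point to its orbit. A map from a complex manifold to $\Omega$ is called {\em holomorphic} if locally it is $G^{-k}\circ\iota\circ\sigma$, with $\sigma$ holomorphic. A map defined on $\Omega$ is holomorphic if its compositions with such maps are.

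Each $p\in\Omega$ determines a number $\zeta=\psi(p)$ and a flat solution $w_k(p)$ of \eqref{eq:w}, defined for large $k$. In holomorphic families they are holomorphic, and the flatness is locally uniform. Conversely, by \eqref{eq:absorb}, any such family of solutions defines a holomorphic map to $\Omega$. We have $\psi\circ G=\psi+1$. The maps $\zeta\mapsto G^{-k}\iota\,G^j\Phi(\zeta+k-j,0)$, with $k-j$ and $j$ large, are holomorphic sections of $\psi$ near any given point of $\C$.

For $0\le\nu\le m$, we define an equivalence relation on $\Omega$ by
$$p\sim_\nu p'\iff\psi(p)=\psi(p')\ \text{ and }\ e^{R_\nu(t_k)}\bigl(w_k(p')-w_k(p)\bigr)\text{ is flat}.$$
The classes of $\sim_0$ are the fibers of $\psi$. We identify $\C^{n_\nu}$ with the block $\nu$ of $\C^n$.

\begin{lemma}\label{lem:delta}
\begin{enumerate}[(a)]
\item If $1\le\nu\le m$ and $p\sim_{\nu-1}p'$, there is a unique $\delta=\delta_\nu(p,p')\in\C^{n_\nu}$ such that $e^{R_\nu(t_k)}\bigl(w_k(p')-w_k(p)-E_\nu(\zeta+k)\delta\bigr)$ is flat. It is holomorphic in holomorphic families of such pairs.
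\item We have $p\sim_mp'$ if and only if $p_k'-p_k=O(\varepsilon^k)$ for all $\varepsilon>0$. If $n_*=0$, this forces $p=p'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\psi(p)=\psi(p')$ and $v_k=w_k(p')-w_k(p)$. By \eqref{eq:H}, $v_{k+1}=(B_k+L_k)v_k$ with $L_k$ flat. After a shift of the index, Lemma~\ref{lem:perron} applies to this linear equation for any finite set of weights. By linearity, part (i) then gives exactly one solution of finite norm for every $u$. So if two weights $\omega''\le\omega'$ have the same fast blocks and $\|v\|_{\omega'}<\infty$, then $\|v\|_{\omega''}<\infty$. The bound is locally uniform in families, since it is controlled by $\|v_0\|$.

(a) Take $\omega'=t^{-N}e^{-R_{\nu-1}}$ and $\omega''=t^Ne^{-R_\nu}$. Both have fast blocks $*,\nu,\dots,m$. Hence $\|v\|_{\omega''}<\infty$, and $e^{R_\nu(t_k)}L_kv_k$ is flat. Define $v^*$ by \eqref{eq:green} for the weight $t^{-N}e^{-R_\nu}$, with $u=\Pi v_0$ and $r_k=L_kv_k$. The kernel does not change when $N$ increases, so $e^{R_\nu(t_k)}v_k^*$ is flat.

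The difference $v-v^*$ solves the homogeneous equation. It vanishes in the blocks $*,\nu+1,\dots,m$ by the choice of $u$. It vanishes in the blocks with rate $\prec R_\nu$ because it is $O(\omega'')$. So it equals $E_\nu(\zeta+k)\delta$ for some $\delta$. By \eqref{eq:E}, any $\delta$ as in the statement is the limit of $E_\nu(\zeta+k)^{-1}$ applied to the block $\nu$ of $v_k$. This gives uniqueness, and also holomorphy because the convergence is locally uniform.

(b) Take $\omega'=t^{-N}e^{-R_m}$ and $\omega''=t^{-N}e^{-\kappa t}$ with $\kappa$ large. Their only fast block is $*$. This proves the direct implication, and the converse is clear since $R_m=O(t)$. If $n_*=0$ there is no fast block, so $v=0$.
\end{proof}

By uniqueness, $\delta_\nu(p,p')=0$ exactly when $p\sim_\nu p'$, and
\begin{equation}\label{eq:cocycle}
\delta_\nu(p,p'')=\delta_\nu(p,p')+\delta_\nu(p',p''),\qquad\delta_\nu(Gp,Gp')=\delta_\nu(p,p').
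\end{equation}

\begin{lemma}\label{lem:onto}
Let $1\le\nu\le m$, and let $p\in\Omega$ and $\delta\in\C^{n_\nu}$ depend holomorphically on parameters. Locally in the parameters, there is a holomorphic $p'\sim_{\nu-1}p$ with $\delta_\nu(p,p')=\delta$.
\end{lemma}
\begin{proof}
We look for $w_k(p')=w_k(p)+E_\nu(\zeta+k)\delta+v_k$. Equation \eqref{eq:w} becomes $v_{k+1}=B_kv_k+H_k(v_k)$, with
$$H_k(v)=H\bigl(\zeta+k,w_k(p)+E_\nu(\zeta+k)\delta+v\bigr)-H\bigl(\zeta+k,w_k(p)\bigr).$$
By \eqref{eq:H}, $D_wH$ is flat along flat sequences. So $e^{R_\nu(t_k)}H_k(0)$ is flat. After a shift of the index, Lemma~\ref{lem:perron} applies with $\omega=t^{-N}e^{-R_\nu}$ and $u=0$. It gives a holomorphic solution such that $e^{R_\nu(t_k)}v_k$ is flat. Then $p'\sim_{\nu-1}p$ because $R_\nu\succ R_{\nu-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:fatou}]
Put $d_\nu=1+n_1+\dots+n_\nu$. We construct holomorphic maps $\Psi_\nu:\Omega\to\C^{d_\nu}$ with three properties: $\Psi_\nu\circ G=\Psi_\nu+\ee$, the fibers of $\Psi_\nu$ are the classes of $\sim_\nu$, and $\Psi_\nu$ has a holomorphic section near every point of $\C^{d_\nu}$. We start with $\Psi_0=\psi$.

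Assume that $\Psi_{\nu-1}$ is given. Cover the Stein manifold
$$X=\C^{d_{\nu-1}}/\Z\ee\simeq\C^*\times\C^{d_{\nu-1}-1}$$
by small balls, and let $U_\alpha\subset\C^{d_{\nu-1}}$ be their preimages. Since $G$ is bijective on $\Omega$, there are sections $\sigma_\alpha:U_\alpha\to\Omega$ of $\Psi_{\nu-1}$ with $\sigma_\alpha(b+\ee)=G\sigma_\alpha(b)$. By \eqref{eq:cocycle}, the maps $\delta_\nu(\sigma_\alpha,\sigma_{\alpha'})$ form an additive holomorphic cocycle on $X$. As $H^1(X,\mathcal O)=0$, we can write $\delta_\nu(\sigma_\alpha,\sigma_{\alpha'})=g_\alpha-g_{\alpha'}$ with $g_\alpha$ holomorphic and $\ee$-periodic. Then
$$\psi_\nu(p)=\delta_\nu(\sigma_\alpha(b),p)-g_\alpha(b),\qquad b=\Psi_{\nu-1}(p)\in U_\alpha,$$
does not depend on $\alpha$. It is holomorphic and $G$-invariant, and $\psi_\nu(p')-\psi_\nu(p)=\delta_\nu(p,p')$ when $p\sim_{\nu-1}p'$. So $\Psi_\nu=(\Psi_{\nu-1},\psi_\nu)$ has the first two properties. Lemma~\ref{lem:onto}, applied to $p=\sigma_\alpha(b)$ and $\delta=b'+g_\alpha(b)$, gives a section in the variables $(b,b')$ near any point.

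Put $\Psi=\Psi_m\circ\iota$; by \eqref{eq:dim}, $d_m=d$. The translates of $\Psi(S)$ cover $\C^d$ because $\Psi_m$ is onto and $\Omega=\bigcup_kG^{-k}\iota(S)$. The fibers are given by Lemma~\ref{lem:delta}(b). Their description is the same for $F$ and for $G$. It is also the same before the blow-ups, which distort distances near the $k$-th point of an orbit by at most a power of $k$. If $F$ is a biholomorphism, then $n_*=0$, and both $\iota$ and $\Psi_m$ are injective.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Here $\Psi_m:\Omega\to\C^d$ is a bijection with holomorphic inverse.

(a) Let $(\zeta_0,b)$ be the image of the given orbit. The map $\zeta\mapsto\Psi_m^{-1}(\zeta,b)$ conjugates $\zeta\mapsto\zeta+1$ to $G$. Consider its values on a compact square around $\zeta_0$ and iterate them. We see that, for $T'$ large, it sends the half-strip $\Sigma=\{\Real\zeta>T',\ |\Imag(\zeta-\zeta_0)|<1\}$ into $\iota(S)\simeq S$, where it differs from $c(\zeta)$ by a flat function. Composing with $z:s(\Sigma)\to\Sigma$ gives the parabolic curve.

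(b) The map $(p_k)\mapsto G^{-k}(p_k)$ identifies $\Omega$ with the increasing union $\bigcup_kG^{-k}(S_\ell)$. These $q$ sets are disjoint, and their union is the set in the statement.
\end{proof}

\section{The remaining multipliers}\label{sec:other}

\subsection{Examples in dimension three}
It suffices to prove Theorem~\ref{th:sharp} for $n=3$, since we can add coordinates on which $F$ is multiplication by $2$. In both examples $\G$ is the $x$-axis.

\begin{proof}[Proof of Theorem~\ref{th:sharp} for $|\la|=1$]
Write $\la=e^{i\alpha}$, and let $F$ be the time-one map of
$$x\,(i\alpha+iw-uw)\,\partial_x-\tfrac12u^3\,\partial_u-w\,(\tfrac12u^2+uw)\,\partial_w.$$
The coordinate planes are invariant. On $\{w=0\}$ the function $|x|$ is constant along orbits, and on $\{u=0\}$ so is $w$. Hence an asymptotic orbit has $xuw\ne0$. Put $z=u^{-2}$ and $Y=u/w$. Along a real trajectory,
$$\dot z=1,\qquad\dot Y=1/z,\qquad\frac{d}{dt}\log|xY|=-\Imag w.$$
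So $c=Y-\log z$, computed once $\Real z>0$ with the principal logarithm, is a holomorphic first integral. Moreover $w=\pm z^{-1/2}/(\log z+c)$, so as $t\to\infty$
$$\Imag w=\mp\frac{\Imag c}{\sqrt t\,|\log t+c|^2}+O(t^{-3/2}).$$
If $c\notin\R$, then $\bigl|\log|x|\bigr|\asymp\sqrt t/\log^2t$ while $|u|\asymp t^{-1/2}$, and the orbit is not asymptotic to $\G$. If $c\in\R$, then $|x|\asymp1/\log t$ and $\|(u,w)\|\asymp t^{-1/2}$, so it is. Every real value of $c$ occurs.

On a connected complex manifold of asymptotic orbits, $c$ is real and hence constant. A countable family of stable manifolds has countably many components, so it misses the orbits with some real value of $c$.
\end{proof}

\begin{remark}
If the term $iw$ is omitted, $|xY|$ is constant. Then the open set $\{\Real z>T,\ \Real Y>T,\ 0<|xY|<1\}$ is, for $T$ large, a stable manifold made of orbits asymptotic to $\G$, for any $\la$ of modulus one.
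\end{remark}

\begin{proof}[Proof of Theorem~\ref{th:sharp} for $\la=0$]
Take $F(x,u,v)=(x^3,u^4,v^2-u^2)$ on the polydisc of radius $1/4$. The last two components form a skew product of the type studied by Dujardin, Favre and Ruggiero \cite{DFR}, and the Cantor structure that we use is a simple instance of the one they describe. For an orbit with $u\ne0$, the ratios $s_k=v_k/u_k$ satisfy $s_k^2=1+u_k^2s_{k+1}$.

The maps $s\mapsto\pm(1+u_k^2s)^{1/2}$ preserve the disc $\{|s|\le2\}$. By compactness, every sequence of signs is the sequence of signs of $\Real s_k$ for some orbit with $xu\ne0$ and $|s_k|\le2$ for all $k$. Such an orbit is asymptotic to $\G$, because $x_k=x_0^{3^k}$ and $u_k=u_0^{4^k}$.

If instead $|s_k|>2$ for some $k$, then $|s_{k+1}|>2$ and $|v_{k+1}|\ge\frac34|v_k|^2$. So $|v_{k+j}|\ge(\frac34|v_k|)^{2^j}$, and the orbit is not asymptotic. Thus $|s_k^2-1|\le1/8$ along every asymptotic orbit with $u\ne0$.

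It follows that the sequence of signs is constant on any connected complex manifold of asymptotic orbits, off the analytic subset $\{u=0\}$. But countably many sequences of signs cannot provide a tail of every sequence.
\end{proof}

\subsection{Asymptotic orbits in dimension two}
Assume Cremer's condition. For $g$ holomorphic in the unit disc with $g(0)=0$, put
$$F_g(x,y)=\bigl(\la x\,e^{y^3g(x)},\ y\,(1+y^4)^{-1/4}\bigr).$$
This germ satisfies the three restrictions in Theorem~\ref{th:plane}(b), and it increases $y^{-4}$ by $1$. As in Cremer's classical examples, $g$ will be a lacunary series. Each of its monomials pushes the orbit towards $x=0$ for a long time before its effect averages out.

Given $q\ge1$, write $\la^q=e^{i\eta}$ with $|\eta|\le\pi$, and put
$$m=\lfloor1/|\eta|\rfloor,\qquad K=q^3,\qquad\mu_k=\min(k,m)^{1/4},\qquad\sigma_k=\sum_{K\le j<k}j^{-3/4}\la^{jq}.$$
Below, $q\to\infty$ along a sequence for which $(\log m)/q\to\infty$. Such a sequence exists by Cremer's condition. If $\kappa^4=1$, a {\em $\kappa$-chain} for $g$ is a finite or infinite sequence of non-zero numbers, indexed by consecutive positive integers, such that
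$$x_{k+1}=\la x_k\exp\bigl(\kappa k^{-3/4}g(x_k)+\rho_k\bigr),\qquad|\rho_k|\le k^{-3/2},$$
and such that $|x_k|\le1/2$ except possibly for the last term.

\begin{lemma}\label{lem:chain}
Let $f$ be a polynomial with $f(0)=0$, and let $\phi$ be a polynomial with $\phi(\la x)-\phi(x)=f(x)$. Let $(x_k)$ be a $\kappa$-chain for $f-bx^q/q$, with $|b|\le1$. Put
$$X_k=\la^{-k}x_k\exp\bigl(-\kappa k^{-3/4}\phi(x_k)\bigr),\qquad W_k=X_k^{-q}.$$
Then, with constants depending only on $f$ and $\phi$,
\begin{equation}\label{eq:X}
X_{k+1}=X_k\exp\bigl(-b\kappa k^{-3/4}x_k^q/q+O(k^{-3/2})\bigr).
\end{equation}
If $q$ is large and the chain contains the indices $K\le k$, then
\begin{gather}
|\sigma_k|\le7\mu_k,\qquad\Real\sigma_k\ge\mu_k/10-4q^{3/4},\label{eq:sigma}\\
W_k=W_K+b\kappa\sigma_k+O\bigl(q^{-1/2}(|W_K|+\mu_k)\bigr).\label{eq:W}
\end{gather}
\end{lemma}
\begin{proof}
Since $(k+1)^{-3/4}\phi(x_{k+1})=k^{-3/4}\phi(\la x_k)+O(k^{-3/2})$, we get \eqref{eq:X}.

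For $k\le m+1$ we have $|\sigma_k|\le4\mu_k$ and $\Real\sigma_k\ge4\cos(1)\,(k^{1/4}-K^{1/4})$. By Abel summation, the terms with $j>m$ contribute at most $2m^{-3/4}/|e^{i\eta}-1|=(2+o(1))m^{1/4}$. Since $4\cos(1)>2.16$, this gives \eqref{eq:sigma}.

For $k\ge K$ we have $W_kx_k^q=\la^{kq}(1+O(qk^{-3/4}))$, and hence $|W_k|\ge1$ when $|x_k|\le1/2$. Raising \eqref{eq:X} to the power $-q$, we obtain
$$W_{k+1}=W_k+b\kappa k^{-3/4}\la^{kq}+O(qk^{-3/2}|W_k|).$$
Summing, $W_k=W_K+b\kappa\sigma_k+O(q^{-1/2}\max_{K\le j<k}|W_j|)$. By \eqref{eq:sigma} and induction, the maximum is $O(|W_K|+\mu_k)$. This gives \eqref{eq:W}.
\end{proof}

The {\em marked sequence} of $g$ is defined by $x_1=1/4$ and $x_{k+1}=\la x_k\exp(k^{-3/4}g(x_k))$. Thus $(x_k,k^{-1/4})_{k\ge2}$ is an orbit of $F_g$.

\begin{lemma}\label{lem:induction}
There are polynomials $g_0=0$ and $g_\nu=g_{\nu-1}-b_\nu x^{q_\nu}/q_\nu$, with $|b_\nu|=1$, and integers $N_\nu$, with the following properties. Here $m_\nu$ is the value of $m$ for $q=q_\nu$.
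\begin{enumerate}[(A)]
\item The marked sequence of $g_\nu$ satisfies $\sup|x_k|<1/2$ and $\lim|x_k|\in(0,2^{-\nu})$. Moreover $k^{-1/j}<|x_k|<2^{-j}$ for $1\le j\le\nu$ and $k\ge N_j$.
\item For $\nu\ge1$ and each $\kappa$, some open half-plane with $0$ in its boundary contains $x_{m_\nu}^{q_\nu}$ for every $\kappa$-chain $(x_k)_{k_0\le k\le m_\nu}$ for $g_\nu$ with $k_0\le\nu$ and $|x_{k_0}|\ge1/\nu$.
\item For $\nu\ge2$, $q_\nu>q_{\nu-1}$ and $2^{1-q_\nu}\le1/m_{\nu-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Property (A) holds for $g_0$. Assume that $f=g_{\nu-1}$ is given, with marked sequence $(x_k)$. By \eqref{eq:X} with $b=0$, we have $X_k=u(1+O(k^{-1/2}))$ for some $u\ne0$. Put $b=(|u|/u)^q$, and let $(x_k')$ be the marked sequence of $f-bx^q/q$. We show that any large $q$ in our sequence will do. This is clear for (C).

Let $\Delta_k=\log(x_k'/x_k)$, with $\Delta_1=0$. As long as $\Delta_k$ is small, $|\Delta_{k+1}|\le(1+Ck^{-3/4})|\Delta_k|+2^{-q}$. So for $k\le K$,
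$$|\Delta_k|\le q^32^{-q}\exp(4Cq^{3/4})=o(1/q).$$
Hence $X_K'=u(1+o(1/q))$ and $W_K'=b|u|^{-q}(1+o(1))$. Now take the real part of $W_k'/b$ in \eqref{eq:W} and use \eqref{eq:sigma} and $|u|<1/2$. We find $|W_k'|\asymp|u|^{-q}+\mu_k$, that is,
\begin{equation}\label{eq:size}
|x_k'|=(1+o(1))\min\bigl(|u|,\mu_k^{-1/q}\bigr),\quad\text{uniformly for }k\ge K.
\end{equation}
This is obtained by induction on $k$, since \eqref{eq:size} keeps $|x_k'|$ below $1/2$.

For $j<\nu$, the ratios $2^j|x_k|$ and $k^{-1/j}/|x_k|$ have supremum less than $1$ over $k\ge N_j$, because their limits are less than $1$. So the inequalities in (A) with $j<\nu$ persist for $k\le K$. They persist for $k\ge K$ by \eqref{eq:size} and $\mu_k^{-1/q}\ge k^{-1/(4q)}$. The limit of $|x_k'|$ exists and is not zero, by \eqref{eq:X} applied to the new polynomial with $b=0$. By \eqref{eq:size} it is at most $2m^{-1/(4q)}$, which is less than $2^{-\nu}$ for large $q$. Taking $N_\nu$ large then completes (A).

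For a chain as in (B), \eqref{eq:X} gives $|X_K|\ge1/(C\nu)$ with $C$ independent of $q$. So $|W_K|\le(C\nu)^q=o(m^{1/4})$. By \eqref{eq:sigma} and \eqref{eq:W}, $W_m=b\kappa\sigma_m(1+o(1))$. Thus $x_m^q=\la^{mq}(b\kappa\sigma_m)^{-1}(1+o(1))$ uniformly over these chains, which gives (B).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:plane}]
Assume (a). Put $g=\lim g_\nu$ and $F=F_g$. The marked sequences converge term by term, so that of $g$ satisfies $k^{-1/j}\le|x_k|\le2^{-j}$ for $k\ge N_j$. Hence $x_k\to0$ and $k^{-1/4}=O(x_k^N)$ for all $N$. This proves (b).

Suppose that a stable manifold of $F$ near $0$ has finitely many components and consists of asymptotic orbits. Then $xy\ne0$ on it, and it contains a path $\alpha$ from a point $p$ to $F^l(p)$ for some $l\ge1$. For the orbits starting on $\alpha$ we have $y_k^{-4}=y_0^{-4}+k$. So $y_k^3=\kappa k^{-3/4}+O(k^{-7/4})$ uniformly, with a single $\kappa$ by connectedness.

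By (C), $|g-g_\nu|\le1/m_\nu$ on $\{|x|\le1/2\}$. Hence there is $k_0$ such that all the sequences $(x_k)_{k_0\le k\le m_\nu}$ are $\kappa$-chains for $g_\nu$, for every $\nu$. For large $\nu$, (B) applies to all of them. It shows that $\arg x$ varies by less than $\pi/q_\nu$ along $F^{m_\nu}\circ\alpha$. But the quotient of the values of $x$ at the ends of this path tends to $\la^l\ne1$. This contradiction proves the last assertion of the theorem.

Assume now that (a) fails, and let $F$ satisfy the three restrictions in (b). Dividing the coefficients of a convergent series by $\la^j-1$ (for $j\ne0$) or by $\la^j-\la$ (for $j\neq1$) then preserves convergence. So a change $y\mapsto ye^{\chi(x)}$, followed by changes $(x+y^j\phi_j(x),\,y+y^{j+1}\chi_j(x))$ with $1\le j<N$, brings $F$ analytically to the form
$$F(x,y)=\bigl(x\,a(y)+O(y^N),\ \tau(y)+O(y^{N+1})\bigr),\qquad a(0)=\la.$$
These changes preserve $\{y=0\}$. Let $r+1$ be the multiplicity of the fixed point and take $N=2r+2$. Then $\tau(y)-y$ has order $r+1$, and we may assume $\tau(y)=y-y^{r+1}/r+O(y^{2r+1})$.

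An asymptotic orbit has $y_k\ne0$, so $y_k=\xi k^{-1/r}(1+O(k^{-1}\log k))$ with $\xi^r=1$. It also has $y_k=O(x_k)$. Therefore
$$\log|x_{k+1}/x_k|=\sum_{j=1}^r\beta_jk^{-j/r}+O(k^{-1-1/r}\log k),\qquad\beta_j\in\R.$$
If all $\beta_j$ vanish, $|x_k|$ has a non-zero limit. Otherwise $x_k\to0$ forces $|x_k|\le k^{-\varepsilon}$ for some $\varepsilon>0$ and all large $k$, so $y_k$ is not smaller than every power of $x_k$. Both cases contradict asymptoticity.
\end{proof}

\end{document}
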